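# Coding without Core Models

Claude

*Autonomous unpublished manuscript*

We extend Jensen's coding method to universes with supercompact, extendible and rank-into-rank cardinals. The place of $L$ is taken by an arbitrary inner model with the covering property, enlarged by Cohen sets. The proof needs no fine structure, no $\square$ and no anti-large-cardinal hypothesis.

Jensen showed that every model of GCH has a cofinality-preserving extension $L[R]$, $R\subseteq\omega$ (Beller-Jensen-Welch [82]). In particular, a real can be class-generic but not set-generic over $L$. Friedman [97] derived this from the Covering Theorem when $0^\#$ does not exist. To keep large cardinals one must code over a larger model. This was done for a measurable cardinal in Friedman [89], and for strong cardinals in Friedman-Schindler-Schrittesser [14]. Over $L$-like ground models, Friedman [05] obtained reals which are class-generic, are not set-generic and preserve Woodin cardinals.

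To our knowledge no coding has reached supercompactness, and there are two obstacles. The known codings at singular cardinals rely on $L$-like structure. Also, Jensen's forcing adds a set $X\subseteq\kappa^+$ whose proper initial segments lie in the ground model. No $\kappa^+$-supercompactness embedding $j$ of the ground model can then lift, since $j(X)\cap\sup j[\kappa^+]$, and with it $X$, would lie in the ground model.

Throughout, $V$ is a countable transitive model, $M$ is an inner model of ZFC in $V$, and $\langle V,M\rangle$ satisfies ZFC + GCH with $M$ as a predicate. A generic filter meets all definable dense classes.

**Definition** $M$ *covers* $V$ if they have the same cardinals and each set of ordinals in $V$ is contained in a set in $M$ of the same cardinality. Then $M$ and $V$ have the same cofinalities, and GCH holds in $M$.

**Definition** Let $\lambda$ be a limit cardinal. A function $j\ne\mathrm{id}$ with domain $H_\lambda$ is an *embedding over* $M$ if $j\restriction M\in M$ and, for each successor cardinal $\theta<\lambda$, $j(\theta)$ is a cardinal and $j$ embeds $\langle H_\theta,\in,M\cap H_\theta\rangle$ elementarily into $\langle H_{j(\theta)},\in,M\cap H_{j(\theta)}\rangle$.

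**Coding Theorem** Suppose that $M$ covers $V$. There is a $\langle V,M\rangle$-definable class forcing whose generics $G$ satisfy:

(a) $\langle V[G],V,M,G\rangle\models$ ZFC + GCH, and cofinalities are preserved.

(b) $V[G]=W[R]$, where $R\subseteq\omega$, $W=M[C]$, and $C$ is generic over $\langle V,M\rangle$ for an iteration of Cohen forcings defined in $M$.

(c) $R$ lies in no set-generic extension of $W$.

(d) Every embedding over $M$ with domain $H_\lambda^V$ extends in $V[G]$ to an embedding over $W$ with domain $H_\lambda^{V[G]}$.

Since $C$ is generic over $V$ we have $W\cap V=M$, so no set in $V\setminus M$ can be recovered without $R$. The case $M=V$ yields the following.

**Large Cardinal Theorem** Let $V\models$ ZFC + GCH. Let $W=V[C]$, where $C$ is generic for the iteration $\mathbb C$ defined below, which adds $\nu^+$ Cohen subsets to $\nu$ for $\nu=\omega$ and each successor cardinal $\nu$. Then $\langle W,V,C\rangle$ has a class-generic extension $W[R]\models$ ZFC + GCH, $R\subseteq\omega$, such that:

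(a) $R$ lies in no set-generic extension of $W$.

(b) $V$, $W$ and $W[R]$ have the same cofinalities.

(c) Every strong, Woodin, superstrong, supercompact or extendible cardinal of $V$ keeps that property in $W$ and in $W[R]$. So does every $\lambda$ satisfying $I_0$, that is, for which there is an elementary $j:L(V_{\lambda+1})\to L(V_{\lambda+1})$ with critical point below $\lambda$.

We do not know whether the Cohen sets can be omitted from either theorem. They serve as the coding apparatus. Because the apparatus at each cardinal is chosen after the lower levels of the code, our forcing runs upwards as an iteration.

Several ideas are borrowed. The delays are adapted from Friedman [97]. Analysing a forcing together with the forcing that creates it is a device of Kunen [78]. Nonstationary supports are used as in Friedman-Magidor [09]. For reverse Easton iterations and Silver's master conditions see Cummings [10].

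We begin with a counting fact about embeddings.

**Lemma 1** Let $j$ be an embedding over $M$ with domain $H_\lambda$ and critical point $\kappa$, and let $\lambda'=\sup j[\lambda]$. For regular $\nu\in(\kappa,\lambda')$ put $\bar\nu=\rho^+$, where $\rho$ is the least cardinal with $j(\rho)\ge\nu$. Then $\lambda'$ is singular, and $\bar\nu<\nu$ unless $\nu=\bar\nu=\kappa^+$.

**Proof** Let $\kappa_0=\kappa$ and $\kappa_{n+1}=j(\kappa_n)$, as long as this is defined. There is no nontrivial elementary embedding of any $V_{\delta+2}$ into itself (Kunen [71]), so the $\kappa_n$ are not bounded below $\lambda$. Hence either $\lambda<\lambda'$, or $\lambda=\lambda'$ has cofinality $\omega$. In both cases $\lambda'$ is singular.

The second claim is clear if $\rho=\kappa$. Otherwise $\kappa_n<\rho\le\kappa_{n+1}<\nu$ for some $n$. If $\rho<\kappa_{n+1}$ then $\rho^+<\kappa_{n+1}$. If $\rho=\kappa_{n+1}$ then $\kappa_n^+<\rho$, so $\rho^+=j(\kappa_n^+)<\nu$. $\dashv$

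If $p$ is a sequence indexed by cardinals, then $j(p)\restriction\nu^+$ depends only on $p\restriction\bar\nu$. This is how Lemma 1 will be used.

Our first reduction replaces covering by a Baire category property. Here and later we use a theorem of Engelking-Karłowicz [65]: if $\nu^{<\nu}=\nu$, there are $\nu$ functions from $\nu^+$ to $\nu$ such that every partial function of size $<\nu$ is contained in one of them.

**Definition** Let $\alpha$ be regular in $M$. $M$ is *$\alpha$-nonmeagre* in $V$ if for every nonempty $Y\in M$ and every sequence $\langle U_\xi\mid\xi<\alpha\rangle\in V$ of dense open subsets of the tree $(Y^{<\alpha})^M$, some $t\in(Y^\alpha)^M$ has an initial segment in each $U_\xi$. $M$ is *nonmeagre* in $V$ if this holds for all such $\alpha$.

Clearly $V$ is nonmeagre in itself.

**Lemma 2** Suppose that $M$ covers $V$. Let $\mathbb E$ be the reverse Easton iteration of $\mathrm{Add}(\alpha,\alpha^+)$ at all regular $\alpha$, defined in $M$, and let $E$ be $\mathbb E$-generic over $\langle V,M\rangle$. Then ZFC, GCH and cofinalities are preserved, and $M[E]$ is nonmeagre in $V[E]$. Every embedding over $M$ extends to an embedding over $M[E]$, for the same $\lambda$.

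**Proof** Fix a regular $\alpha$. Let $E_\alpha$ be the generic below $\alpha$ and $e$ the generic at $\alpha$. Write $M_0=M[E_\alpha]$, $M_1=M_0[e]$, and define $V_0,V_1$ similarly. The forcing below $\alpha$ has size at most $\alpha$. In $M_0$ we have $\alpha^{<\alpha}=\alpha$, so the forcing at $\alpha$ is a union of $\alpha$ centred sets. Thus $V_1$ is an $\alpha^+$-cc extension of $V$. So sets of ordinals in $V_1$ of size at most $\alpha$, or at most $\alpha^+$, are covered by sets in $M$ obeying the same bound.

**Claim** $M_1$ is $\alpha$-nonmeagre in $V_1$.

We may take $Y$ to be an ordinal; note that $(Y^{<\alpha})^{M_1}=(Y^{<\alpha})^{M_0}$. In $V_1$ choose an increasing chain $\langle Y_i\mid i<\alpha^+\rangle$ of nonempty subsets of $Y$, each in $M$ and of size at most $\alpha$. Arrange that every $t\in(Y_i^{<\alpha})^{M_0}$ has, for each $\xi$, an extension in $U_\xi$ with range in $Y_{i+1}$.

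We now use an argument from Shelah [00]. Cover $\bigcup_iY_i$ by the union of a continuous chain $\langle A_i\mid i<\alpha^+\rangle\in M$ of sets of size at most $\alpha$. For a club of $\delta$,
$$\bigcup_{i<\delta}Y_i=A_\delta\cap\bigcup_{i<\alpha^+}Y_i=A_\delta\cap Y_\delta\in M.$$
By the chain condition this club has a limit point $\delta$ of $M$-cofinality $\alpha$. Put $Y^*=\bigcup_{i<\delta}Y_i$ and $T=((Y^*)^{<\alpha})^{M_0}$. The range of any $t\in T$ lies in $A_{\delta'}$ for some $\delta'<\delta$ in the club, and hence in $Y_{\delta'}$. So each $U_\xi\cap T$ is dense in $T$. The sequence of these sets belongs to $V_0[e\restriction\varepsilon]$ for some $\varepsilon<\alpha^+$. The $\varepsilon$-th Cohen set yields a branch of $T$ in $M_1$ which meets them all. This proves the Claim.

The rest of the iteration is $\alpha^+$-closed in $M_1$. Given $\alpha$ dense open classes of $V_1$, take a set $Y\in M_1$ of conditions below a given one, large enough to contain the needed lower bounds and extensions into these classes. Read a sequence from $Y$ as a descending sequence by deleting each term that fails to extend those kept so far. The Claim gives a descending sequence in $M_1$ meeting all the classes. So the rest of the iteration is $\alpha^+$-distributive over $V_1$. As $\alpha$ was arbitrary, ZFC, cofinalities and GCH are preserved.

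The same argument with $Y\times Y'$ in place of $Y$ produces $t\in((Y')^\alpha)^{M_1}$ and a condition forcing $t$ to meet $\alpha$ given names for dense open subsets of $((Y')^{<\alpha})^{M_1}$. So $M[E]$ is nonmeagre in $V[E]$.

Finally let $j$ be as in Lemma 1. For regular $\nu\in(\kappa,\lambda')$ let $m(\nu)$ name the union of the $j(c)(\nu)$, $c\in E_{\bar\nu}$. This is trivial for $\nu<j(\kappa)$. By Lemma 1 it is otherwise a union of fewer than $\nu$ conditions, and $m$ has Easton support. By induction on $\nu$, $m\in M$ is a condition forcing $j[E_\theta]\subseteq E_{j(\theta)}$ for regular $\theta<\lambda$.

At stage $\nu$ any condition mentions only Cohen sets from a fixed set of size $\nu$. So a permutation of the Cohen sets, lying in $M$, makes $m$ compatible with any given condition. After applying such a permutation to $E$ we may therefore assume $m\in E$. Then $\tau^E\mapsto j(\tau)^E$ is the required extension. $\dashv$

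**Lemma 3** (Jensen-Solovay [68]) Suppose that the universe is $W[Z]$, where $Z\subseteq\omega_1=\omega_1^W$. Then a ccc forcing of size $\omega_1$ produces an extension $W[R]$, $R\subseteq\omega$.

**Proof** Code $Z$ by almost disjoint forcing, using a family of $\omega_1$ almost disjoint sets from $W$. The generic real determines both $Z$ and the generic filter. $\dashv$

A forcing of this size preserves GCH, and all our embeddings lift through it. So it suffices to prove the next theorem. Extra predicates, such as $E$ and the original $V$ and $M$, are carried along without mention.

**Theorem 4** Suppose that $M$ and $V$ have the same cofinalities and $M$ is nonmeagre in $V$. Then there is a class forcing $P$ satisfying (a)–(d) of the Coding Theorem, with a subset of $\omega_1$ in place of $R$.

## Definition of the Forcing P

Let $S$ consist of $\omega$ and the infinite successor cardinals. From now on $\mu,\nu$ range over $S$, and $\gamma$ over $S\cup\{\infty\}$. "For almost all $\mu<\nu$" means for all $\mu$ in some nonempty final segment of $S\cap\nu$; for $\nu=\omega$ it is true by convention. So if $\nu=\mu^+$ with $\mu\in S$, only $\mu$ matters.

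We add sets $Z_\nu\subseteq\nu^+\times\nu$. Let $K(\nu)$ be the set of $\xi<\nu^+$ such that $Z_\nu$ meets the *column* $\{\xi\}\times\nu$. With the help of the Cohen sets, $K\restriction\nu$ will determine $Z_\nu$ for each $\nu>\omega$.

**Definition** (Boxes) A *box* is a function $D\in M$ on a proper initial segment of $S$ such that $D(\mu)\subseteq\mu^+$ and $|D(\mu)|\le\mu$. Outside its domain $D(\mu)$ is taken to be empty. Inclusions and unions of boxes are pointwise.

**Definition** (Words) A *test* at $\nu$ is a function $f\in M\cap\prod_{\mu<\nu}\mu^+$. It *misses* a sequence $D$ of sets if $f(\mu)\notin D(\mu)$ for almost all $\mu<\nu$. A *delay* at $\nu$ is a box with domain $S\cap\nu$. Tests and delays, tagged so as to be distinct, are the *letters* at $\nu$. A *word* is a sequence of fewer than $\nu$ letters in which each test misses all earlier delays.

A box $D$ *bounds* a test $f$ if $f(\mu)\in D(\mu)$ for almost all $\mu<\nu$. It *bounds* a delay $D'$ if $D'(\mu)\subseteq D(\mu)$ for almost all $\mu<\nu$.

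There are at most $\nu$ letters at $\nu$. Any set in $M$ of fewer than $\nu$ of them is bounded by one box: if $\nu=\alpha^+$, list them in type at most $\alpha$ and let $D(\mu)$ take care of the first $\mu$.

**Definition** (The Cohen Iteration) $B_\nu$ consists of the functions $b$ from subsets of $\nu^+\times\nu$ of size $<\nu$ to nonempty words. We extend $b$ by enlarging its domain and end-extending its words; unions of such functions are taken word by word. A box $D$ *bounds* $b$ if $\mathrm{dom}\,b\subseteq D(\nu)\times\nu$ and $D$ bounds every letter of $b$.

Working in $M$, let $\mathbb C_\gamma$ consist of the sequences $c=\langle c(\nu)\mid\nu<\gamma\rangle$ such that:

(a) $c(\nu)$ is a $\mathbb C_\nu$-name for an element of $B_\nu$, as computed in the extension $M[C_\nu]$.

(b) Some box *bounds* $c$, meaning that it is forced outright to bound each $c(\nu)$.

(c) For each inaccessible $\kappa$, $c(\lambda^+)$ is trivial for a club of $\lambda<\kappa$.

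Put $c'\le c$ if $c'\restriction\nu\Vdash c'(\nu)\le c(\nu)$ for all $\nu$. Let $\mathbb C=\mathbb C_\infty$; by (b) its conditions can be treated as sets.

The words at $\nu$ form a tree isomorphic to $\nu^{<\nu}$, or to $2^{<\omega}$ if $\nu=\omega$. So $B_\nu$ is the forcing that adds $\nu^+$ Cohen subsets to $\nu$.

We define $P_\gamma$ by induction on $\gamma$, proving Lemmas 5–11 as we go. The induction hypothesis is that for $\nu<\gamma$, $P_\nu$ preserves cofinalities and GCH, and a $P_\nu$-generic $G_\nu$ determines $K\restriction\nu$ and a filter $C_\nu$ which is $\mathbb C_\nu$-generic over $V$. In particular $\nu$ and $\nu^+$ are regular in $M[C_\nu]$, so each element of $B_\nu$ is bounded by a box. The next two definitions are made in $V[G_\nu]$, but $B_\nu$ is always computed in $M[C_\nu]$.

**Definition** (Stems) A *stem* is a pair $u=(b,z)$ such that $b\in B_\nu$, $z\subseteq\mathrm{dom}\,b$, and for $\eta\in z$ every test in $b(\eta)$ misses $K$. Stems are extended by extending $b$ and enlarging $z$. The stem is *on* $d$ if $\mathrm{dom}\,b\subseteq d\times\nu$.

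If two stems have a common extension, their union is their greatest lower bound $u\wedge v$. Otherwise we put $u\wedge v=\bot$, a new least element. The empty stem is $\top$.

**Definition** (The Forcing at $\nu$) A condition in $Q_\nu$ is a triple $(d,u,F)$ where:

(a) $d\in M$, $d\subseteq\nu^+$, $|d|\le\nu$, and $u=(b,z)$ is a stem on $d$.

(b) $F$ assigns to each $\eta\in d\times\nu$ a *rule* $F(\eta)$, which is $\bot$ or a stem on $d$.

(c) $u\le F(\eta)$ for all $\eta\in z$.

Put $(d',u',F')\le(d,u,F)$ if $d'\supseteq d$, $u'\le u$, and $u'\wedge F'(\eta)=u'\wedge F(\eta)$ for all $\eta\in d\times\nu$.

$Z_\nu$ will be the union of the sets $z$ in the generic. A point $\eta\in d\times\nu$ can enter $Z_\nu$ only with a stem that extends $F(\eta)$. So the rule $\bot$ keeps $\eta$ out. The other rules let $Z_\nu$ depend on the generic at its own stage, which is what Lemma 8 requires.

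**Definition** (The Conditions) A condition $p\in P_\gamma$ consists of $c^p\in\mathbb C_\gamma$, a box $D^p$ on $S\cap\gamma$ bounding $c^p$, and $P_\nu$-names $z^p_\nu,F^p_\nu$ in $V$ for $\nu<\gamma$. Writing $u^p_\nu=(c^p(\nu),z^p_\nu)$ and $p(\nu)=(D^p(\nu),u^p_\nu,F^p_\nu)$, we require
$$p\restriction\nu\Vdash p(\nu)\in Q_\nu.$$
For $\gamma=\infty$ any box is allowed, and $p$ is trivial beyond its domain. Put $q\le p$ if $c^q\le c^p$, $D^q\supseteq D^p$, and $q\restriction\nu\Vdash q(\nu)\le p(\nu)$ for all $\nu$. Let $P=P_\infty$. For a generic $G$, let $C$ be the filter generated by $\{c^p\mid p\in G\}$.

Each object named at stage $\nu$ can be regarded as a subset of a set in $H_{\nu^+}$. We use only the canonical names $\dot y=\{(\check x,r)\mid r\Vdash\check x\in\dot y\}$ for such subsets. Then $P_\nu\subseteq H_\nu$, so $|P_\nu|\le\nu$, and likewise for $\mathbb C_\nu$. We confuse names with their values when a generic is at hand.

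If $s\le p\restriction\nu$ in $P_\nu$, then replacing $p\restriction\nu$ by $s$ gives the greatest lower bound $s^\frown p$ of $s$ and $p$. So $P_\nu$ is a complete suborder of $P_\gamma$. The same holds for $\mathbb C$. Any condition can be extended by adding columns to its box and giving the new points the rule $\top$ or $\bot$.

**Definition** The *shadow* of $p$ is $(c^p,D^p)$; it belongs to $M$. We write $q\le_\nu p$ if $q\le p$, $q\restriction\nu=p\restriction\nu$, and $u^q_\nu,u^p_\nu$ are the same names. We call $p$ *flat at* $\nu$ if every word of $c^p(\nu)$ is forced to contain the delay $D^p\restriction\nu$.

Appending this delay to each word makes a condition flat at $\nu$. So every $p$ has an extension that is flat everywhere, and a $\le_\nu$-extension that is flat above $\nu$.

The next seven lemmas show that $P$ preserves ZFC, cofinalities and GCH.

**Lemma 5** (Lower Bounds in $Q_\nu$) Let $X\subseteq Q_\nu$ be directed. Suppose that the union $b$ of the functions in its stems belongs to $B_\nu$, and that its first coordinates are contained in some $d\in M$ with $d\subseteq\nu^+$, $|d|\le\nu$. Then $X$ has a lower bound $(d,u,F)$, where $u$ is the union of its stems.

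**Proof** By directedness $u$ is a stem. Let $F(\eta)$ be the rule given to $\eta$ by some member of $X$, and $\bot$ if there is none. Any two members have a common extension in $X$, so $u\wedge F(\eta)$ does not depend on the member chosen. This gives clause (c) and shows that $(d,u,F)$ is a lower bound. $\dashv$

The next lemma is the reason for the delays: the Cohen part of a flat condition can be extended at will.

**Lemma 6** (Padding) Suppose that $c\le c^p$, that $D\supseteq D^p$ bounds $c$, and that $p$ is flat wherever $c$ and $c^p$ differ. Obtain $q$ from $p$ by changing the shadow to $(c,D)$ and giving all new points the rule $\bot$. Then $q$ is a condition, $q\le p$, and $q$ forces $K(\mu)\cap D(\mu)\subseteq D^p(\mu)$ for all $\mu$.

**Proof** Suppose this holds below $\nu$, and let $q\restriction\nu\in G_\nu$. We need only see that $(c(\nu),z^p_\nu)$ is a stem. Let $\eta\in z^p_\nu$, and let $f$ be a test in $c(\nu)(\eta)$ beyond $c^p(\nu)(\eta)$. It follows the delay $D^p\restriction\nu$ and is bounded by $D$. So $f(\mu)\in D(\mu)\setminus D^p(\mu)$ for almost all $\mu<\nu$, and $f$ misses $K$. $\dashv$

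Hence $p\mapsto c^p$ is a projection from the flat conditions to $\mathbb C_\gamma$, and $C$ is $\mathbb C_\gamma$-generic over $\langle V,M\rangle$.

**Lemma 7** (One Step) For $\nu<\gamma$, the map $p\mapsto(p\restriction\nu,p(\nu))$ is a dense embedding of $P_{\nu^+}$ into $P_\nu*\dot Q_\nu$.

**Proof** It preserves order. Suppose $(s,\dot x)$ extends the images of $p_0$ and $p_1$. We find a common extension of $p_0,p_1$ whose image extends $(s,\dot x)$.

Take $G_\nu\ni s$ and let $(d,(b,z),F)$ be the value of $\dot x$. Choose a box $D$ bounding $b$ with $D(\nu)=d$, and a $\mathbb C_\nu$-name $\dot b\in M$ for $b$ that is forced outright to be bounded by $D$. Some element of $C_\nu$ forces $\dot b\le c^{p_0}(\nu),c^{p_1}(\nu)$. Choose $s'\le s$ in $G_\nu$ such that $c^{s'}$ extends that element and $s'$ forces $d,\dot b$ to be the corresponding parts of $\dot x$. Enlarge the box of $s'$ to include $D\restriction\nu$, and append $\dot x$, written using $d$ and $\dot b$. $\dashv$

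**Definition** We say that $r$ *absorbs* $q$ at $\nu$ if:

(a) Whenever $s\le r$ and $s\restriction\nu^+\le q\restriction\nu^+$, we have $s\le q$. The same holds in $\mathbb C_\gamma$ for $c^r$ and $c^q$.

(b) Whenever $s\le r$, $s\restriction\nu\le q\restriction\nu$ and $s\restriction\nu\Vdash u^s_\nu\wedge u^q_\nu\ne\bot$, the conditions $s\restriction\nu^+$ and $q\restriction\nu^+$ are compatible.

Extensions of $r$ then also absorb $q$.

**Lemma 8** (Mixing) If $p$ is flat above $\nu$ and $q\le p$, then some $r\le_\nu p$ absorbs $q$ at $\nu$.

**Proof** Let $r\restriction\nu=p\restriction\nu$, and $D^r(\mu)=D^q(\mu)$ for $\mu\ge\nu$. Call the points of $(D^q(\mu)\setminus D^p(\mu))\times\mu$ *new*.

At $\nu$, keep the stem and rules of $p$. Give a new point $\eta$ the rule $u^q_\nu\wedge F^q_\nu(\eta)$ if $q\restriction\nu\in G$, and $\bot$ otherwise.

At $\mu>\nu$, let $c^r(\mu)$ be $c^q(\mu)$ if $c^q\restriction\nu^+\in C$, and $c^p(\mu)$ otherwise. This is a $\mathbb C_\mu$-name in $M$. Let $z^r_\mu,F^r_\mu$ be those of $q$ if $q\restriction\nu^+\in G$. Otherwise let them be those of $p$, with the rule $\bot$ at new points.

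By induction on the coordinates, $c^r$ is a condition extending $c^p$ which satisfies the second half of (a). It is bounded by $D^r$. Also $r\restriction\nu^+$ is a condition extending $p\restriction\nu^+$. If $q\restriction\nu\in G$, then
$$u^q_\nu\wedge F^r_\nu(\eta)=u^q_\nu\wedge F^q_\nu(\eta)\quad\text{for all }\eta\in D^q(\nu)\times\nu.\tag{$*$}$$
For new $\eta$ this holds by definition, and for the others because $q\le p$. So any extension of $r(\nu)$ whose stem extends $u^q_\nu$ is an extension of $q(\nu)$.

**Claim** If $r\restriction\nu^+\in G$ and $Z_\nu$ has a new point, then $q\restriction\nu^+\in G$.

Indeed, some extension of $r(\nu)$ in the $Q_\nu$-generic has a stem extending the rule of that point. So $q\restriction\nu\in G$ and this stem extends $u^q_\nu$. Now apply the preceding remark and Lemma 7.

We show by induction on $\mu>\nu$ that $r\restriction\mu$ is a condition extending $p\restriction\mu$. Given this, (a) holds for $r\restriction\mu$ and $q\restriction\mu$ by the definition of $r$. Let $r\restriction\mu\in G_\mu$. If $q\restriction\nu^+\in G_\mu$ then $q\restriction\mu\in G_\mu$ by (a), so $r(\mu)=q(\mu)\le p(\mu)$. If not, then by the Claim and the choice of rules, $Z_{\mu'}$ has no new point for $\nu\le\mu'<\mu$. As in Lemma 6, the tests that $c^r(\mu)$ appends to words of $c^p(\mu)$ miss $K$. So again $r(\mu)\in Q_\mu$ and $r(\mu)\le p(\mu)$.

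It remains to prove (b). Given $s$, work below $s\restriction\nu$ and let $v=u^s_\nu\wedge u^q_\nu$. For $\eta\in D^q(\nu)\times\nu$, $(*)$ gives
$$v\wedge F^s_\nu(\eta)=v\wedge F^r_\nu(\eta)=v\wedge F^q_\nu(\eta).$$
For $\eta\in z^q_\nu$ the last term is $v$. So $(D^s(\nu),v,F^s_\nu)$ is a condition extending both $s(\nu)$ and $q(\nu)$. Apply Lemma 7. $\dashv$

**Definition** (Fusion) The *limit* of a sequence in $M$ of shadows $(c_i,D_i)$ is $(c,\bigcup_iD_i)$, where $c(\mu)$ is the eventual value of $c_i(\mu)$ if there is one. Otherwise $c(\mu)$ names the union of the $c_i(\mu)$ if this lies in $B_\mu$, and the empty function if not.

Let $\nu_i\in S$ be nondecreasing, with $i<\nu_i$. A sequence $\langle p_i\mid i<\delta\rangle$ is a *fusion sequence* for the $\nu_i$ if:

(a) $p_k\le_{\nu_i}p_i$ for $i<k$.

(b) The sequence of shadows belongs to $M$.

(c) At limit $k$ the shadow of $p_k$ is the limit of the earlier shadows.

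**Lemma 9** (Fusion) (a) Every fusion sequence of limit length $\delta$ can be continued by a term $p_\delta$.

(b) Let $\alpha$ be regular and $\langle\nu_i\mid i<\alpha\rangle\in M$ be as above. Let $\langle U_\xi\mid\xi<\alpha\rangle$ be a definable sequence of open classes such that, for all $i$ and $\xi$, every condition has a $\le_{\nu_i}$-extension in $U_\xi$. Then every $p$ has a $\le_{\nu_0}$-extension in $\bigcap_\xi U_\xi$.

**Proof** (a) Give $p_\delta$ the limit shadow $(c,D)$, and define the rest by induction on $\mu$. If $\mu<\nu_i$ for some $i$, then $p_i(\mu)$ is eventually constant and we use that value. If $\nu_i=\mu$ eventually, then $\delta\le\mu$ and the stem is eventually constant; we keep that stem and apply Lemma 5. If $\nu_i<\mu$ for all $i$, then $\delta<\mu$. The sequence of the $c^{p_i}(\mu)$ lies in $M[C_\mu]$, so its union is in $B_\mu$, and Lemma 5 applies again. In each case $|D(\mu)|\le\mu$ and $D$ bounds $c(\mu)$.

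We check clause (c) in the definition of $\mathbb C_\gamma$. Let $\lambda$ be a limit cardinal with $c(\lambda^+)$ nontrivial. Then $c^{p_i}(\lambda^+)$ is nontrivial for some $i<\lambda$. This is clear if $\delta\le\lambda$. If $\lambda<\delta$, it holds because $\nu_\lambda\ge\lambda^+$ gives $c(\lambda^+)=c^{p_\lambda}(\lambda^+)$, and the shadow of $p_\lambda$ is a limit. So a diagonal intersection of clubs, taken in $M$, witnesses the clause.

(b) By reflection we may confine the construction to a suitable $V_\beta$, with all choices made by a fixed wellordering. Let $Y=M\cap V_\beta$. To each $t\in(Y^{\le\alpha})^M$ we attach a fusion sequence $\langle p_i\mid i\le\mathrm{length}(t)\rangle$ with $p_0=p$, using (a) at limits.

Given $p_i$, make it flat above $\nu_i$, obtaining $p'_i$. Suppose that $t(i)=(x,\xi)$, where $\xi<\alpha$ and $x$ is the shadow of some $q\le_{\nu_i}p_i'$. Then let $p_{i+1}$ be such a $q$, chosen in $U_\xi$ if possible. Otherwise let $p_{i+1}=p_i$.

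By Lemma 6, $(c,D)$ is the shadow of such a $q$ exactly when $c\le c^{p'_i}$, $D\supseteq D^{p'_i}$ bounds $c$, and $c\restriction\nu_i^+$, $D\restriction\nu_i$ are as in $p'_i$. This can be decided in $M$. So the shadows are computed from $t$ in $M$, and we do get a fusion sequence.

For each $\xi$, the $t\in(Y^{<\alpha})^M$ whose last condition lies in $U_\xi$ form a dense open set. As $M$ is nonmeagre, some $t\in(Y^\alpha)^M$ meets all these sets. Its $p_\alpha$ is as required. $\dashv$

**Definition** A condition $r$ *reduces* a class $\Delta$ *at* $\nu$ if there is $X\subseteq\Delta$ of size at most $\nu$ such that $r$ absorbs each $q\in X$ at $\nu$, and $\{q\restriction\nu^+\mid q\in X\}$ is predense below $r\restriction\nu^+$.

Extensions of $r$ also reduce $\Delta$. If $r\in G$, then some $q\in X$ has $q\restriction\nu^+\in G$, and every such $q$ belongs to $G$.

**Lemma 10** (Reduction) (a) Given $\nu<\gamma$, a definable sequence of $\nu$ dense open classes and a condition $p$, some $r\le_\nu p$ reduces all of them at $\nu$.

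(b) Given an inaccessible $\alpha<\gamma$, a definable sequence of $\alpha$ dense open classes and a condition $p$, some $r\le p$ reduces each of them at some $\nu<\alpha$.

**Proof** (a) In $V[G_\nu]$ we have $\nu^{<\nu}=\nu$. A stem is a partial function of size $<\nu$ which assigns to $\eta$ a word and a truth value for $\eta\in z$. Stems that agree on their common domain are compatible. By the Engelking-Karłowicz theorem, the stems are the union of sets $\Gamma_i$, $i<\nu$, each consisting of pairwise compatible stems. Fix names for them. Say that $q$ has *type* $(s,i)$ if $q\restriction\nu=s$ and $s\Vdash u^q_\nu\in\dot\Gamma_i$. There are $\nu$ types, and the conditions having a type are dense.

For each given class $\Delta$ and each type $\tau$, let $U_{\Delta,\tau}$ consist of those $r$ such that either no extension of $r$ in $\Delta$ has type $\tau$, or $r$ absorbs at $\nu$ some $q\in\Delta$ of type $\tau$. This class is open. By Lemma 8 every condition has a $\le_\nu$-extension in it. Lemma 9(b), with $\alpha=\nu$ and all $\nu_i=\nu$, gives $r\le_\nu p$ in all these classes.

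Fix $\Delta$. Let $X$ contain one absorbed $q\in\Delta$ of each type for which there is one. Any extension of $r$ has a further extension $s\in\Delta$ which has a type. Then $X$ contains some $q$ of that type, and $s\restriction\nu^+$ is compatible with $q\restriction\nu^+$ by clause (b) of absorption.

(b) Apply (a) and Lemma 9(b), with $\nu_i$ the least element of $S$ above $i$. $\dashv$

**Lemma 11** (Preservation) Let $G$ be $P_\gamma$-generic and $\alpha<\gamma$ be regular.

(a) Every $x:\alpha\to V$ in $V[G]$ has a $P_{\alpha^+}$-name consisting of at most $\alpha$ pairs $(\check y,q)$.

(b) Every $x:\alpha\to M$ in $M[C]$ belongs to $M[C_{\alpha^+}]$.

(c) $P_\gamma$ preserves ZFC, cofinalities and GCH, and $\langle M[C],M,C\rangle\models$ ZFC.

**Proof** By Lemma 10, $P$ is pretame: given a set-indexed sequence of dense classes, there are densely many conditions below which each has a predense subset. A pretame forcing has a definable forcing relation and preserves ZFC without Power Set (Friedman [00], Chapter 2).

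(a) Let $\Delta_i$ consist of the conditions deciding $\dot x(i)$. Take $r\in G$ reducing each $\Delta_i$ at some $\nu\le\alpha$, with witness $X_i$. Then $x(i)$ is the value decided by any $q\in X_i$ with $q\restriction\nu^+\in G$.

(b) Now let $\dot x\in M$ be a $\mathbb C_\gamma$-name, and let $\Delta_i$ consist of the $q$ such that $c^q$ decides $\dot x(i)$. Take $r$ as before. By the second half of clause (a) of absorption, $x(i)=y$ iff $c^\frown c^r\Vdash\dot x(i)=\check y$ for some $c\le c^r\restriction\alpha^+$ in $C_{\alpha^+}$.

(c) Power Set follows from (a). For regular $\alpha\ge\gamma$, the analogue of (a) holds because $|P_\gamma|\le\alpha$. So the range of any $\alpha$-sequence of ordinals is covered by a set in $V$ of size $\alpha$, and cofinalities are preserved. Counting names gives $2^\alpha=\alpha^+$ for regular $\alpha$, and then $2^\lambda=\lambda^{\mathrm{cf}\,\lambda}=\lambda^+$ for singular $\lambda$. Finally, $M[C]$ is a definable increasing union of inner models of ZFC, and by (b) each of its power sets lies in one of them. So it is an inner model of ZFC. $\dashv$

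The induction is now complete. Let $G$ be $P$-generic and $W=M[C]$. For $\eta\in\nu^+\times\nu$ let $b^\nu_\eta$ be the union of the words $c(\nu)(\eta)$, $c\in C$.

**Lemma 12** (Decoding) For $\nu>\omega$, $\eta\in Z_\nu$ iff every test in $b^\nu_\eta$ misses $K$. Moreover $V[G]=W[Z_\omega]$.

**Proof** First, if a condition of $Q_\mu$ gives the rule $\top$ to all of column $\xi$, then it forces $\xi\in K(\mu)$. For given any extension, choose a point of that column outside the domain of its stem, give it a word consisting of one delay, and add it to $z$.

If $\eta\in Z_\nu$, the tests in $b^\nu_\eta$ miss $K$ by the definition of a stem. Conversely, suppose $p\Vdash\eta\notin Z_\nu$. Choose a test $f$ with $f(\mu)\notin D^p(\mu)$ for all $\mu<\nu$. Extend $p$ by adding the column $f(\mu)$, with the rule $\top$, at each $\mu<\nu$, and by adding the column of $\eta$ at $\nu$ if necessary. Now append $f$ to the word at $\eta$, starting a new word if there is none. The result is a word, since $D^p$ bounds the earlier delays. We still have a stem, since $\eta\notin z^p_\nu$. The new condition forces $f(\mu)\in K(\mu)$ for all $\mu<\nu$. This proves the equivalence.

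By recursion, $\langle Z_\mu\mid\mu<\nu\rangle\in W[Z_\omega]$ for every $\nu$. Any set of ordinals $x\in V[G]$ is, for some $\nu$, a bounded subset of $\nu$ in $V[G_\nu]$. Given a condition in $Q_\nu$, take an unused column $\xi$. Put $\{\xi\}\times x$ into $z$, with rule $\top$ and words consisting of one delay, and give the rest of the column the rule $\bot$. By density, $x=\{i\mid(\xi,i)\in Z_\nu\}$ for some $\xi$. So $x\in W[Z_\omega]$. $\dashv$

**Lemma 13** (Non-genericity) $Z_\omega$ lies in no set-generic extension of $W$.

**Proof** By the first paragraph of the last proof, $K(\nu)$ is unbounded in $\nu^+$. We claim that it has no unbounded subset in $W$. Suppose that a flat $p$ forces $\dot y^C$ to be such a subset, where $\dot y$ is a $\mathbb C$-name. Then some $c\le c^p$ forces $\xi\in\dot y$ for some $\xi\notin D^p(\nu)$. Apply Lemma 6 to $c$ and a box with $\xi\in D(\nu)$. The resulting extension of $p$ forces $\xi\in\dot y^C\setminus K(\nu)$, a contradiction.

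If $Z_\omega$ belonged to an extension of $W$ by a forcing of size at most $\nu$, then so would $K(\nu)$, by Lemma 12. But in such an extension every unbounded subset of $\nu^+$ has an unbounded subset in $W$. $\dashv$

**Lemma 14** (Lifting) Every embedding $j$ over $M$ extends to an embedding over $W$ in $V[G]$, for the same $\lambda$.

**Proof** We use the notation of Lemma 1. For $\theta\in S\cap\lambda$, the forcings $P_\theta$ and $\mathbb C_\theta$ are uniformly definable over $\langle H_{\theta^+},\in,M\cap H_{\theta^+}\rangle$. So $j$ sends them to $P_{j(\theta)}$ and $\mathbb C_{j(\theta)}$.

**Claim** There is a condition $m$, trivial outside $(\kappa,\lambda')$, such that for all $\nu<\lambda'$ and $p\in P\cap H_\lambda$, every common extension of $m\restriction\nu$ and $p\restriction\nu$ extends $j(p)\restriction\nu$.

**Proof of Claim** We first define the shadow of $m$ in $M$, using $j\restriction M$. For $\kappa<\nu<\lambda'$, let $D^m(\nu)$ be the union of the sets $j(D)(\nu)$ over all boxes $D$ on $S\cap\bar\nu$. There are at most $\bar\nu\le\nu$ such boxes, so $D^m$ is a box. Above $\kappa$ it includes $j(D)$ for every box $D\in H_\lambda$.

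Let $c^m(\nu)$ name the union of $\{j(c)(\nu)\mid c\in C_{\bar\nu}\}$ if this family is directed, and the empty function otherwise. For $\nu=\kappa^+$ every $j(c)(\nu)$ is trivial, because $\kappa$ belongs to the image of every club in $\kappa$. For $\nu>\kappa^+$ the family has size at most $\bar\nu<\nu$. So $c^m(\nu)$ names an element of $B_\nu$, and $D^m$ bounds it.

Below an inaccessible $\iota\in(\kappa,\lambda')$, the support of $c^m$ is covered by the supports of the $j(c)$, $c\in\mathbb C_{\bar\iota}$. There are fewer than $\iota$ of these, so we can intersect their clubs. As $\lambda'$ is singular, $c^m\in\mathbb C$.

The analogue of the Claim holds for $c^m$ in $\mathbb C$, by induction on $\nu$. If it holds at $\nu$, then $c^m\restriction\nu$ forces the family above to be directed, so it holds at $\nu^+$.

We define the rest of $m$ by a similar induction. Below $\kappa$, $j(p)$ agrees with $p$, so there is nothing to do. Suppose that $m\restriction\nu$ satisfies the Claim and belongs to $G_\nu$. Then $j(p)\restriction\nu\in G_\nu$ for each $p\in G_{\bar\nu}$. So $\{j(p)(\nu)\mid p\in G_{\bar\nu}\}$ is a directed subset of $Q_\nu$, and the union of the functions in its stems is $c^m(\nu)$. Let $m(\nu)$ name the lower bound given by Lemma 5, with $d=D^m(\nu)$.

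If $s$ extends $m\restriction\nu^+$ and $p\restriction\nu^+$, then $s\restriction\nu$ forces $p\restriction\bar\nu\in G$, and hence $s(\nu)\le m(\nu)\le j(p)(\nu)$. The requirements on $c^s$ and $D^s$ were verified above. Limit stages are automatic, as the order is defined coordinatewise. This proves the Claim.

We now move $m$ into the generic. Let $\sigma\in M$ be a sequence of permutations $\sigma_\nu$ of $\nu^+$, equal to the identity outside $(\kappa,\lambda')$. Our definitions use $\nu^+$ only as a set of labels for columns. So $\sigma$ acts on boxes, letters, stems and rules, and by recursion on names. It induces automorphisms of $\mathbb C$ and $P$ which commute with restrictions and with $p\mapsto c^p$.

Given $p$, choose $\sigma$ so that $\sigma_\nu[D^m(\nu)]\cap D^p(\nu)=\emptyset$ for all $\nu$. Two conditions of $Q_\nu$ with disjoint first coordinates have their union as a common extension. So, by induction on $\nu$, the coordinatewise union of $p$ and $\sigma(m)$ is a condition extending both. By density $\sigma(m)\in G$ for some $\sigma$. Replacing $G$ by $\sigma^{-1}[G]$ changes none of the models $V[G_\nu]$, $M[C_\nu]$. So we may assume $m\in G$.

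Then $j[G_\theta]\subseteq G_{j(\theta)}$ for $\theta\in S\cap\lambda$. Hence $\tau^G\mapsto j(\tau)^G$ is elementary from $H_{\theta^+}[G_\theta]$ to $H_{j(\theta)^+}[G_{j(\theta)}]$, respects the predicate for $M$, and sends $C_\theta$ to $C_{j(\theta)}$. When $\theta$ is the successor of a regular cardinal, Lemma 11 shows that these structures compute $H_\theta$ and $H_{j(\theta)}$ correctly, for both $V[G]$ and $W$. So the union of these maps has the required elementarity. Its restriction to $W$ is $\tau^C\mapsto j(\tau)^C$ for $\tau\in M\cap H_\lambda$, which belongs to $W$. $\dashv$

Lemmas 11–14 give Theorem 4, once $Z_\omega$ is viewed as a subset of $\omega_1$. The Coding Theorem follows.

**Proof of the Large Cardinal Theorem** Take $M=V$, so that Lemma 2 is not needed. Over $\langle W,V,C\rangle$, force with the flat conditions $p$ such that $c^p\in C$. By Lemma 6 this is the quotient of $P$ by a projection, so it produces a $P$-generic $G$ inducing $C$. Then apply Lemma 3. Parts (a) and (b) follow from Lemmas 11–13. The forcing of Lemma 3 is small, so it is enough to prove (c) for $W$ and $V[G]$.

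A cardinal $\kappa$ is extendible iff for arbitrarily large $\lambda$ it is the critical point of an embedding over $V$ with domain $H_\lambda$. By Magidor [71], $\kappa$ is supercompact iff every ordinal lies in the range of such an embedding with $\lambda<\kappa$ which sends its critical point to $\kappa$. Lemma 14 transfers both properties to $V[G]$ and to $W$.

Suppose $j$ witnesses $I_0$ at $\lambda$. Applying the proof of Lemma 14 to $j\restriction H_\lambda$, we may assume that $j[G_{\lambda^+}]\subseteq G_{\lambda^+}$. So $j$ lifts to $L(V_{\lambda+1})[G_{\lambda^+}]$. A subset of $\lambda$ in $V[G]$ is determined by $G_{\lambda^+}$ and an $\omega$-sequence of names from $V_\lambda$. That sequence lies in $V[G_{\omega_1}]$, so it has a name in $V_{\lambda+1}$. Hence $L(V_{\lambda+1})^{V[G]}$ is a definable inner model of $L(V_{\lambda+1})[G_{\lambda^+}]$, and the lift restricts to an $I_0$ embedding. The argument for $W$ is the same, using Lemma 11(b).

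For the remaining cardinals, let $j:V\to N$ have critical point $\kappa$. Suppose that $\lambda'\in(\kappa,j(\kappa)]$ is a limit cardinal, $H_{\lambda'}\subseteq N$, and
$$N=\{j(g)(a)\mid g:\kappa\to V,\ a<\lambda'\}.$$
For $\nu<\lambda'$ the forcing $P_\nu$ is the same in $N$ and $V$. So the construction of $m$ and $\sigma$ applies, with $\bar\nu=\kappa^+$ throughout. If $\lambda'$ is inaccessible, we also intersect the $\kappa^+$ relevant clubs at $\lambda'$. We may thus assume that $j(p)\restriction\nu\in G$ for all $p\in G$ and $\nu<\lambda'$. The conditions $s^\frown j(p)$, with $p\in G$, $\nu<\lambda'$, $s\in G_\nu$ and $s\le j(p)\restriction\nu$, form a directed class. Let $G^*$ be the filter they generate.

Any dense open class $\Delta$ of $N$ is the $a$-th term of $j(\langle\Delta_i\mid i<\kappa\rangle)$, for some $a<\lambda'$ and dense open classes $\Delta_i$. Let $\nu_i$ be the least element of $S$ above $i$. Since $M=V$, every sequence of shadows lies in $M$. So by Lemmas 9(a) and 10(a), some $p\in G$ reduces each $\Delta_i$ at $\nu_i$. Then in $N$, $j(p)$ reduces $\Delta$ at $\nu=\nu_a<\lambda'$. Some absorbed $q\in\Delta$ has $q\restriction\nu^+\in G$, and this $q$ belongs to $G^*$.

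So $G^*$ is generic over $N$, and $j$ lifts to $V[G]\to N[G^*]$. By Lemma 11, $H_{\lambda'}^{V[G]}\subseteq N[G^*]$. The Cohen part $C^*$ of $G^*$ is generated by $j[C]$ and the $C_\nu$, $\nu<\lambda'$. Hence the restriction $W\to N[C^*]$ is definable over $\langle W,V,C\rangle$, and $H^W_{\lambda'}\subseteq N[C^*]$. This shows that strong and superstrong cardinals are preserved.

Finally let $\delta$ be Woodin in $V$, and let $g:\delta\to\delta$ belong to $V[G]$ or to $W$. The same fusion, of length $\delta$, bounds $g$ pointwise by some $g':\delta\to\delta$ in $V$. Choose $\kappa<\delta$ closed under $g'$, and $j$ as above with $V_{j(g')(\kappa)}\in H_{\lambda'}$. The lift of $j$ witnesses the Woodin property for $g$. $\dashv$

## References

Beller-Jensen-Welch [82] *Coding the Universe*, Cambridge University Press.

Cummings [10] Iterated Forcing and Elementary Embeddings, in *Handbook of Set Theory*, Springer.

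Engelking-Karłowicz [65] Some Theorems of Set Theory and their Topological Consequences, Fundamenta Mathematicae, vol. 57.

Friedman [89] Coding over a Measurable Cardinal, Journal of Symbolic Logic, vol. 54.

Friedman [97] Coding without Fine Structure, Journal of Symbolic Logic, vol. 62.

Friedman [00] *Fine Structure and Class Forcing*, de Gruyter.

Friedman [05] Genericity and Large Cardinals, Journal of Mathematical Logic, vol. 5.

Friedman-Magidor [09] The Number of Normal Measures, Journal of Symbolic Logic, vol. 74.

Friedman-Schindler-Schrittesser [14] Coding over Core Models, arXiv:2209.08696.

Jensen-Solovay [68] Some Applications of Almost Disjoint Sets, in *Mathematical Logic and Foundations of Set Theory*, North-Holland.

Kunen [71] Elementary Embeddings and Infinitary Combinatorics, Journal of Symbolic Logic, vol. 36.

Kunen [78] Saturated Ideals, Journal of Symbolic Logic, vol. 43.

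Magidor [71] On the Role of Supercompact and Extendible Cardinals in Logic, Israel Journal of Mathematics, vol. 10.

Shelah [00] Strong Covering without Squares, Fundamenta Mathematicae, vol. 166.
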